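\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gml}{\mathbb G_{m,\log}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of complete reducibility\\ for log abelian varieties over a log point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
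\maketitle

\begin{abstract}
We give a short proof of Zhao's Poincar\'e complete reducibility theorem for log abelian varieties over a log point, and of its two companions, the dual exact sequence of an isogeny and the semisimplicity of endomorphism algebras. We write down the fibres of an isogeny as log schemes, by extracting roots in a chart. This replaces log flat cohomology and the structure theory of log finite flat group schemes. We also show that the polarisation assumed in the theorem always exists.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: Primary 14A21; Secondary 14K02, 14D06.

\noindent Keywords and Phrases: log abelian varieties, log 1-motives, isogenies, complete reducibility.

\section{Introduction}

Kajiwara, Kato and Nakayama \cite{KKN2} introduced log abelian varieties as degenerations of abelian varieties which are still groups. Over a log point such an object is a quotient $G_{\log}^{(Y)}/Y$, much as a complex torus is a vector space modulo a lattice. Zhao \cite[Thm.~3.2]{Z} proved that Poincar\'e's theorem holds for these quotients: a log abelian subvariety of a polarised log abelian variety has a complement up to isogeny. He also determined the kernel of the dual of an isogeny \cite[Thm.~3.1]{Z}, and proved that the endomorphism algebra of a polarised log abelian variety is semisimple \cite[Cor.~3.5]{Z}.

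Most of the difficulty lies in the word ``isogeny''. Log abelian varieties are \'etale sheaves, but isogenies are defined by means of the log flat topology. In \cite{Z} the theory is therefore first moved to the log flat site. This takes the logarithmic Hilbert 90, Kato's computation of first direct images, and an extension of that computation to lattices. Kernels are then controlled by Kato's theory of log finite flat group schemes, and the complement is obtained from a construction of kernels in the category of log abelian varieties. We know of no other proof of the theorem. The recent work \cite{KKN26} on duals over a general base relies on the same log flat machinery.

Our proof uses none of these steps, and all quotients are taken in the \'etale topology. The point is that a homomorphism which is invertible up to an integer is \emph{representable by finite log flat covers}. Its fibres are assembled from those of an isogeny of abelian varieties and those of the power maps of $\Gml$, and the latter can be read off from a chart. This one computation gives surjectivity and finiteness of the kernel together. Complete reducibility then comes down to constructing a projector.

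In section \ref{sec2} we recall the description of log abelian varieties by log 1-motives and draw some consequences from the positivity of a polarisation. In section \ref{sec3} we carry out the computation of fibres (Proposition \ref{prop-cover}). We deduce the dual exact sequence in Theorem \ref{thm-dual}, complete reducibility in Theorem \ref{thm-main}, and semisimplicity in Theorem \ref{thm-ss}. Subsection \ref{sec-dual} is not needed for the last two theorems. The appendix shows that a polarisation always exists over the base, a point left open in \cite[Rem.~3.3]{Z}, so we state the theorems without that hypothesis. The results of \cite[\S2]{Z} over general bases are neither used nor reproved.

Several ingredients are borrowed. Our projector is the norm endomorphism of the classical theory \cite[\S5.3]{BL}. The fact that polarisations pull back (Lemma \ref{lem-left}) is \cite[Lem.~3.4 (1)]{Z}, and we repeat its short proof. Lemma \ref{lem-basic} (3) is the \'etale form of \cite[Lem.~3.3]{Z}, which is deduced there from \cite[18.10]{KKN4} and proved directly here. The covers obtained by extracting roots are Kato's \cite{K}; Wise \cite[Prop.~5.1]{W} uses them to show that log abelian varieties are divisible. The representability of $A[n]$, a special case of Proposition \ref{prop-cover}, is \cite[Prop.~18.1]{KKN4}. The map in Theorem \ref{thm-dual} is the usual Weil pairing. Finally, the proof of Theorem \ref{thm-ss} is the standard argument with the Rosati involution, whose positivity in the logarithmic setting is treated in \cite[\S6.1]{IKNU}.

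\section{Log 1-motives over a log point}\label{sec2}

Fix a field $k$ and a sharp fs monoid $P$. Let $S$ be $\Spec k$ with the log structure given by the chart $P\to k$ which sends $P\setminus\{0\}$ to zero, and let $\bar S$ be its base change to $\bar k$. Sheaves are taken on the category of fs log schemes over $S$, with the classical \'etale topology. Schemes over $k$ carry the log structure induced from $S$. We write groups and monoids additively.

We begin with the definitions and foundational results of \cite{KKN2}. Put $\Gml(U)=\Gamma(U,M_U^{\gp})$. The sheaf $\Gml/\Gm$ is torsion-free. At a geometric point of $U$ we order $M_U^{\gp}/\mathcal O_U^\times$ by letting $a\le b$ mean $b-a\in M_U/\mathcal O_U^\times$. Since $M_U$ is saturated, an inequality may be divided by a positive integer.

Let $G$ be a semi-abelian variety over $k$, with torus part $T$ and abelian quotient $B$, and let $X$ be the character group of $T$. Put $T_{\log}=\cHom(X,\Gml)$, and let $G_{\log}$ be the push-out of $T_{\log}\leftarrow T\to G$. There are exact sequences
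\begin{equation}\label{eq-G}
0\to T_{\log}\to G_{\log}\to B\to0,\qquad
0\to G\to G_{\log}\xrightarrow{v}\cHom(X,\Gml/\Gm)\to0 .
\end{equation}
If $h\colon G\to G'$ has finite kernel, then $X'\to X$ has finite cokernel, so $G_{\log}/G\to G'_{\log}/G'$ is injective. In that case
\begin{equation}\label{eq-ker}
h_{\log}^{-1}(G')=G\qquad\text{and}\qquad\Ker h_{\log}=\Ker h .
\end{equation}

A \emph{log 1-motive} is a complex $M=[Y\xrightarrow{u}G_{\log}]$, where $Y$ is a locally constant sheaf of free abelian groups of finite rank. Its pairing is $\langle x,y\rangle=v(u(y))(x)$. Elements, ranks and indices of lattices are understood over $\bar S$, where the pairing takes values in $P^{\gp}$. Every homomorphism $G_{\log}\to G'_{\log}$ comes from a unique homomorphism $G\to G'$ \cite[Prop.~2.5]{KKN2}. So a morphism $f\colon M\to M'$ is a pair $(f_Y,f_G)$ with $f_{\log}u=u'f_Y$, where $f_{\log}=(f_G)_{\log}$. It induces $f_B\colon B\to B'$ and $f_X\colon X'\to X$, and
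\begin{equation}\label{eq-adj}
\langle f_Xx',y\rangle=\langle x',f_Yy\rangle .
\end{equation}

Log 1-motives have an additive duality $M\mapsto M^*=[X\to G^*_{\log}]$ \cite[2.7]{KKN2}. It exchanges $X$ with $Y$ and $f_X$ with $f_Y$, transposes the pairing, and replaces $B$ and $f_B$ by their duals. A \emph{polarisation} \cite[Def.~2.8]{KKN2} is a morphism $\lambda\colon M\to M^*$ such that
\begin{enumerate}[(a)]
\item $\lambda_B$ is a polarisation of $B$;
\item $\lambda_Y\colon Y\to X$ is injective with finite cokernel;
\item the form $\beta(y,z)=\langle\lambda_Yy,z\rangle$ satisfies $\beta(y,y)\in P\setminus\{0\}$ for $y\ne0$;
\item $\lambda_X=\lambda_Y$.
\end{enumerate}
The form $\beta$ is symmetric, by (d) and \eqref{eq-adj}. Note also that (b) follows from (c) when $\rk Y=\rk X$. One calls $M$ \emph{pointwise polarisable} if it has a polarisation over $\bar S$.

For such an $M$, let $G_{\log}^{(Y)}\subset G_{\log}$ consist of the sections $a$ with the following property: at each geometric point, and for each $x\in X$, there is a $y\in Y$ with
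\[
v(a)(x)\le\langle x,y\rangle .
\]
(The lower bound which is also required in \cite[3.1]{KKN2} is the upper bound for $-x$.) This is a subgroup sheaf containing $G$ and $u(Y)$, and it is functorial in $M$ by \eqref{eq-adj}. By \cite[Thms.~3.4 and 4.6 (2)]{KKN2}, the additive functor
\[
M\longmapsto A=G_{\log}^{(Y)}/Y
\]
is an equivalence from pointwise polarisable log 1-motives to log abelian varieties over $S$. We use the same letter for corresponding morphisms. The data attached to $A'$ or $A_1$ are written $M',G',\dots$ or $M_1,G_1,\dots$, and $\dim A$ means $\dim G$.

\begin{lem}\label{lem-basic}
Let $M$ be pointwise polarisable.
\begin{enumerate}[(1)]
\item We have $u^{-1}(G)=0$. Hence $u$ and $G\to A$ are injective, and a morphism $f$ with target $M$ is determined by $f_G$. If $f$ has source $M$ and $\Ker f_G$ is finite, then $f_Y$ is injective.
\item For an endomorphism $f$ of $M$, the maps $f_X$ and $f_Y$ have the same rank.
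\item If $a$ is a section of $G_{\log}$ and $na\in G_{\log}^{(Y)}$ for some $n\ge1$, then $a\in G_{\log}^{(Y)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a polarisation over $\bar S$, and linear forms $\ell_1,\dots,\ell_e\colon P^{\gp}\to\Z$ such that $P$ is defined by the inequalities $\ell_i\ge0$.

(1) A non-zero element of $P$ maps to zero in $k$, so it does not become a unit at any point of a log scheme over $S$. Applying this to $\beta(y,y)$ shows that $vu$ is injective. The last assertion follows from \eqref{eq-ker}.

(2) The form $\ell=\sum\ell_i$ is positive on $P\setminus\{0\}$. By (b) and (c), $\ell\langle\ ,\ \rangle$ is a perfect pairing of $X_\Q$ with $Y_\Q$. The maps $f_X$ and $f_Y$ are adjoint for it.

(3) Suppose that $n\,v(a)(x)\le\langle x,y\rangle$ at a geometric point, and write $mx=\lambda_Yz$ with $m\ge1$. Each $\ell_i\beta$ is a positive semidefinite symmetric form, so $\ell_i\beta(z,z)=0$ implies $\ell_i\beta(z,y)=0$. Hence $nN\beta(z,z)-\beta(z,y)\in P$ for large $N$, and
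\[
mn\,v(a)(x)\le\beta(z,y)\le nN\beta(z,z)=mn\langle x,Nz\rangle .
\]
Now divide by $mn$.
\end{proof}

\begin{defn}
A morphism $f$ of log 1-motives, or of log abelian varieties, is a \emph{$\Q$-isomorphism} if $gf=n$ and $fg=n$ for some morphism $g$ and some integer $n\ge1$.
\end{defn}

\begin{lem}\label{lem-inv}
A morphism $f\colon M\to M'$ of log 1-motives is a $\Q$-isomorphism if and only if $f_G$ is an isogeny and $f_Y$ is injective with finite cokernel. In particular a polarisation is a $\Q$-isomorphism.
\end{lem}

\begin{proof}
The conditions are clearly necessary. If they hold, choose $h\colon G'\to G$ and $\psi\colon Y'\to Y$ whose composites with $f_G$ and $f_Y$ respectively, in either order, are the same integer $m\ge1$. Then
\[
mh_{\log}u'=h_{\log}u'f_Y\psi=h_{\log}f_{\log}u\psi=mu\psi .
\]
So $g=(m\psi,mh)$ is a morphism, and $gf=m^2$, $fg=m^2$.
\end{proof}

\begin{lem}\label{lem-left}
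Let $\lambda$ be a polarisation of $M$, and let $i\colon M_1\to M$ be a morphism of log 1-motives. Suppose that $\Ker i_G$ is finite, $i_Y$ is injective and $\rk Y_1=\rk X_1$. Then $i^*\lambda i$ is a polarisation of $M_1$, and there are $r\colon M\to M_1$ and $n\ge1$ with $ri=n$.
\end{lem}

\begin{proof}
Put $\gamma=i^*\lambda i$. Both $\gamma_X$ and $\gamma_Y$ equal $i_X\lambda_Yi_Y$, and $\langle\gamma_Yy,y\rangle=\beta(i_Yy,i_Yy)$. This gives (d) and (c), hence (b). The group $\Ker i_B=i_G^{-1}(T)/T_1$ is affine and proper, hence finite. So $i_B$ pulls ample line bundles back to ample ones, which gives (a). By Lemma \ref{lem-inv} there is a $g$ with $g\gamma=n\ge1$. Take $r=gi^*\lambda$.
\end{proof}

Over $\bar S$, we may apply this lemma to a $\Q$-isomorphism $M^*\to M$. Thus $M^*$ is pointwise polarisable if $M$ is. The corresponding log abelian variety is the \emph{dual} $A^*$ of $A$.

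\section{Isogeny and complete reducibility}\label{sec3}

\subsection{Isogenies as finite covers}

By a log flat cover we mean a cover for the Kummer log flat topology \cite[\S2]{K}. We use the definition of isogeny of \cite{Z}.

\begin{defn}
A homomorphism $f\colon A\to A'$ is an \emph{isogeny} if
\begin{enumerate}[(i)]
\item every section of $A'$ lifts to $A$ over a log flat cover;
\item $\Ker f$ is represented by an fs log scheme which becomes a classical finite flat group scheme over a log flat cover of $S$.
\end{enumerate}
Here ``classical'' means that the log structure is induced from the base. The rank of this group scheme is the \emph{degree} of $f$.
\end{defn}

Call a map of sheaves $\mathcal F\to\mathcal F'$ a \emph{finite cover} if, for each fs log scheme $U$ over $S$ and each section in $\mathcal F'(U)$, the fibre $\mathcal F\times_{\mathcal F'}U$ is represented by a log flat cover of $U$ whose underlying morphism is finite. Finite covers are stable under composition and base change. The condition can be checked \'etale locally on $U$, since finite schemes and log structures glue in the \'etale topology.

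\begin{lem}\label{lem-root}
If $h\colon G\to G'$ is an isogeny of semi-abelian varieties, then $h_{\log}$ is a finite cover.
\end{lem}

\begin{proof}
First let $h$ be multiplication by $n\ge1$ on $\Gm$, and let $a\in\Gml(U)$. \'Etale locally there is an fs chart $Q\to M_U$ such that $a$ comes from some $\alpha\in Q^{\gp}$: take any chart, and add a factor $\Z$ to absorb a unit. Put
\[
L=(Q^{\gp}\oplus\Z\tau)/\Z(n\tau-\alpha),\qquad Q'=\{c\in L: nc\in Q\}.
\]
Then $Q^{\gp}$ has index $n$ in $L$, and $Q'$ is the saturation of $Q$ in $L$. So $Q'$ is an fs monoid with group $L$. For an fs log scheme $V$ over $U$, a solution of $nb=a$ in $\Gml(V)$ is the same as an extension of $Q^{\gp}\to\Gml(V)$ to $L$. As $M_V$ is saturated, this is the same as an extension of $Q\to\Gamma(V,M_V)$ to $Q'$. The fibre over $a$ is therefore
\[
U\times_{\Spec\Z[Q]}\Spec\Z[Q'],
\]
which is finite, surjective, log flat and of Kummer type over $U$.

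Over a finite separable extension of $k$, an isogeny of tori is a product of such maps in suitable coordinates. So the lemma holds for tori.

In general, $h$ induces isogenies $T\to T'$ and $B\to B'$. Factor $h_{\log}$ as
\[
G_{\log}\to G'_{\log}\times_{B'}B\to G'_{\log}.
\]
The second map is a base change of the finite flat cover $B\to B'$. By \eqref{eq-G}, the first is \'etale locally on $B$ the map $T_{\log}\times B\to T'_{\log}\times B$. Both are finite covers.
\end{proof}

\begin{prop}\label{prop-cover}
A $\Q$-isomorphism $f\colon A\to A'$ is a finite cover and an isogeny, and
\begin{equation}\label{eq-deg}
\deg f=[Y':f_YY]\cdot\deg f_B\cdot[X:f_XX'].
\end{equation}
\end{prop}

\begin{proof}
Let $gf=n\ge1$. If $a\in G_{\log}$ and $f_{\log}(a)\in G'^{(Y')}_{\log}$, then $na=g_{\log}f_{\log}(a)$ lies in $G_{\log}^{(Y)}$. So $a$ lies in $G_{\log}^{(Y)}$ by Lemma \ref{lem-basic} (3).

Let $a'\in A'(U)$. Working \'etale locally, we may assume that $Y$ and $Y'$ are constant and that $a'$ lifts to $c\in G'^{(Y')}_{\log}(U)$. Let $y_1,\dots,y_d$ represent $Y'/f_YY$. Since $f_Y$ is injective, a local section of $A$ above $a'$ has exactly one lift to $G_{\log}^{(Y)}$ whose image is locally one of the $c+u'(y_j)$. Together with the first paragraph, this gives
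\[
f^{-1}(a')=\coprod_{j=1}^d f_{\log}^{-1}\bigl(c+u'(y_j)\bigr).
\]
By Lemma \ref{lem-root}, $f$ is a finite cover. In particular (i) holds and $\Ker f$ is representable.

Now take $a'=0$ and $c=0$, over a finite separable extension of $k$. The fibre product of the $d$ summands is a log flat cover of $S$ over which each summand has a section. There each summand is a translate of $\Ker f_{\log}$, which is the classical finite group scheme $\Ker f_G$ by \eqref{eq-ker}. This proves (ii), and $\deg f=d\cdot\deg f_G$, which is \eqref{eq-deg}.
\end{proof}

\subsection{The dual of an isogeny}\label{sec-dual}

\begin{lem}\label{lem-conv}
Every isogeny $f\colon A\to A'$ is a $\Q$-isomorphism.
\end{lem}

\begin{proof}
The group $\Ker f_G$ is finite, because it is contained in $\Ker f$. Choose a polarisation of $M'$ (Proposition \ref{prop-pol}). Lemmas \ref{lem-basic} (1) and \ref{lem-left} give a $g$ with $gf=n\ge1$. Then $e=fg-n$ satisfies $ef=0$. The inclusion $G'\subset A'$, viewed as a section of $A'$ over $G'$, lifts to $A$ over a log flat cover of $G'$. So $e_G$ vanishes on that cover. The closed subscheme $\Ker e_G$ therefore contains every point of the reduced scheme $G'$. Hence $e_G=0$ and $e=0$.
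\end{proof}

The next theorem, and no other, uses two further published results.
\begin{enumerate}[(A)]
\item In the \'etale topology, $\cHom(A,\Gml)=0$, and there is a natural isomorphism $\cExt^1(A,\Gml)\cong G^*_{\log}/X$ \cite[Thm.~7.4]{KKN2}. In particular $A^*$ is naturally a subsheaf of $\cExt^1(A,\Gml)$.
\item Representable functors and $\Gml$ are sheaves for the log flat topology \cite[Thms.~3.1 and 3.2]{K}.
\end{enumerate}

\begin{thm}\label{thm-dual}
Let $f\colon A\to A'$ be an isogeny with kernel $F$. Then $f^*\colon A'^*\to A^*$ is an isogeny, and its kernel is canonically isomorphic to the Cartier dual $F^*=\cHom(F,\Gm)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-conv}, $f$ is a $\Q$-isomorphism, and hence so is $f^*$. By Proposition \ref{prop-cover}, $f^*$ is an isogeny, and $\deg f^*=\deg f$ because \eqref{eq-deg} is invariant under duality.

By (A), a section of $\Ker f^*$ is \'etale locally the class of an extension
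\[
0\to\Gml\to E\to A'\to0
\]
over some $U$, such that $f$ lifts to a homomorphism $s\colon A\to E$ over $U$; moreover $s$ is unique. The restriction $s|_F$ takes values in the torsion of $\Gml$, hence in $\Gm$. Since $s$ is unique, these characters glue and are additive in $E$. We obtain a homomorphism $w\colon\Ker f^*\to F^*$.

To see that $w$ is injective, suppose that $s|_F=0$. Let $e\in E(V)$ have image $a'\in A'(V)$. By Proposition \ref{prop-cover}, $W=f^{-1}(a')$ is a log flat cover of $V$. Let $a\in A(W)$ be the tautological section. The two pull-backs of $e-s(a)\in\Gml(W)$ to $W\times_VW$ agree, because $s$ kills $F$. By (B), this element descends to some $\rho(e)\in\Gml(V)$. It is characterised by the equality $\rho(e)=e-s(b)$ for every lift $b$ of $a'$ over every $V'\to V$. So $\rho$ is a homomorphism $E\to\Gml$ which is the identity on $\Gml$, and $E$ splits.

Over a log flat cover of $S$, the map $w$ is thus a monomorphism between classical finite flat group schemes of the same rank, hence an isomorphism. By (B), $\Ker f^*$ and $F^*$ are log flat sheaves, so $w$ is an isomorphism.
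\end{proof}

\subsection{Complete reducibility}

A \emph{log abelian subvariety} of $A$ is a subgroup sheaf which is itself a log abelian variety. In this subsection we fix a polarisation $\lambda$ of the log 1-motive $M$ of $A$. One exists by Proposition \ref{prop-pol}.

\begin{lem}\label{lem-split}
Let $p\in\End(A)$ satisfy $p^2=np$ with $n\ge1$. Then there are a log abelian subvariety $j\colon A_p\hookrightarrow A$ and a homomorphism $q\colon A\to A_p$ such that $jq=p$ and $qj=n$.
\end{lem}

\begin{proof}
The image $H=p_G(G)$ is a semi-abelian subvariety of $G$ on which $p$ acts as $n$. Its torus part is $p_G(T)$, whose character group $X_H$ is a quotient of $X$ of rank $\rk p_X$. By \eqref{eq-ker}, $H_{\log}\subset G_{\log}$ and $H_{\log}\cap G=H$. Put $Y_H=u^{-1}(H_{\log})$. Since $u$ is injective,
\begin{equation}\label{eq-YH}
p_YY\subset Y_H\subset\Ker(n-p_Y).
\end{equation}

We check that $Y_H$ is locally constant. After a finite separable extension of $k$, we may assume that $X$ and $Y$ are constant. Suppose that $y\in Y(S)$ belongs to $Y_H$ over some non-empty $U$. We must show that it does so over $S$. By \eqref{eq-YH}, $n\,u(y)=p_{\log}u(y)\in H_{\log}(S)$. As $P^{\gp}$ is torsion-free, $\langle\ ,y\rangle\colon X\to P^{\gp}$ factors through $X_H$. By means of the chart, it defines a section $t\in H_{\log}(S)$ with $u(y)-t\in G(k)$. Over $U$, this rational point lies in $H_{\log}\cap G=H$. So it lies in $H(k)$, and $y\in Y_H(S)$.

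Thus $M_p=[Y_H\to H_{\log}]$ is a log 1-motive. The map $p$ factors as $M\xrightarrow{q}M_p\xrightarrow{j}M$, where $j$ is the inclusion and $qj=n$. Both ends of \eqref{eq-YH} have rank $\rk p_Y$, so $\rk Y_H=\rk X_H$ by Lemma \ref{lem-basic} (2). By Lemma \ref{lem-left}, $M_p$ is polarisable, so it defines a log abelian variety $A_p$. The map $A_p\to A$ is injective by the definition of $Y_H$.
\end{proof}

\begin{thm}[Poincar\'e complete reducibility]\label{thm-main}
Let $A$ be a log abelian variety over $S$, and let $i\colon A_1\hookrightarrow A$ be a log abelian subvariety. Then $A$ has a log abelian subvariety $A_2$ such that the addition map $A_1\times A_2\to A$ is an isogeny.
\end{thm}

\begin{proof}
By Lemma \ref{lem-basic} (1), $i_G$ and $i_Y$ are injective. Lemma \ref{lem-left} gives $r\colon A\to A_1$ with $ri=n\ge1$. The endomorphism $p=n-ir$ satisfies $pi=0$, $rp=0$ and $p^2=np$. Take $A_2=A_p$, with $j$ and $q$ as in Lemma \ref{lem-split}. We have $qi=0$ because $jqi=pi=0$, and $rj=0$ because $r_G$ kills $p_G(G)$. Also $ri=n$, $qj=n$ and $ir+jq=n$. So the maps
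\[
i+j\colon A_1\times A_2\to A\qquad\text{and}\qquad(r,q)\colon A\to A_1\times A_2
\]
compose to $n$ in both orders. By Proposition \ref{prop-cover}, $i+j$ is an isogeny.
\end{proof}

\begin{thm}\label{thm-ss}
For log abelian varieties $A$ and $A'$ over $S$, the group $\Hom(A,A')$ is free of rank at most $4\dim A\cdot\dim A'$. The algebra $\End^0(A)=\End(A)\otimes\Q$ is semisimple.
\end{thm}

\begin{proof}
If $f_X=0$ and $f_B=0$, then $f_G$ factors through a homomorphism $B\to T'$, so $f=0$. Hence $\Hom(A,A')$ embeds into $\Hom(X',X)\times\Hom(B,B')$. The second factor is free of rank at most $4\dim B\cdot\dim B'$ \cite[\S19]{Mu}. This proves the first assertion.

We claim that $f^*\lambda f=0$ implies $f=0$ for $f\in\End(A)$. Indeed, $\beta(f_Yy,f_Yy)=0$ for all $y$, so $f_Y=0$. Then $f_X=0$ by Lemma \ref{lem-basic} (2). Moreover, the polarisation induced by $\lambda_B$ on the abelian variety $f_B(B)$ is zero, so $f_B=0$. This proves the claim.

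By Lemma \ref{lem-inv}, $f^\dagger=\lambda^{-1}f^*\lambda$ defines an anti-automorphism of the finite-dimensional algebra $\End^0(A)$. It preserves the radical, which is nilpotent. If the radical were non-zero, its last non-zero power $I$ would satisfy $I^\dagger I=I^2=0$, contradicting the claim.
\end{proof}

Call $A\ne0$ \emph{simple} if its only log abelian subvarieties are $0$ and $A$.

\begin{cor}
Every log abelian variety $A$ over $S$ is isogenous to a product $\prod A_\nu^{n_\nu}$, where the $A_\nu$ are simple and pairwise non-isogenous. The isogeny classes of the $A_\nu$ and their multiplicities are unique. Each $D_\nu=\End^0(A_\nu)$ is a division algebra, and $\End^0(A)\cong\prod\mathrm{Mat}_{n_\nu}(D_\nu)$.
\end{cor}

\begin{proof}
Isogenies are the same as $\Q$-isomorphisms, and an injective one is an isomorphism by \eqref{eq-deg}. So $A_2\ne0$ in Theorem \ref{thm-main} whenever $A_1\ne A$, and the decomposition exists by induction on $\dim A$.

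By Lemma \ref{lem-split}, the endomorphism algebra of a simple object has no idempotents other than $0$ and $1$. Let $f\colon A\to A'$ be a non-zero homomorphism of simple objects. As $\End^0(A\times A')$ is semisimple, $fgf=f$ for some $g\in\Hom(A',A)\otimes\Q$. The non-zero idempotents $gf$ and $fg$ equal $1$, so $f$ is an isogeny. This is Schur's lemma, and the remaining assertions follow from it formally.
\end{proof}

\appendix
\section{Appendix: Polarisations over the base}

\begin{prop}\label{prop-pol}
A pointwise polarisable log 1-motive $M$ over $S$ has a polarisation over $S$.
\end{prop}

\begin{proof}
Let $\lambda$ be a polarisation over $\bar S$. In a semi-abelian variety, the torsion points of order invertible in $k$ are dense, and they are rational over the separable closure $k_s$. So the graph of $\lambda_G$ is the closure of a set of $k_s$-points of $G\times G^*$, and is defined over $k_s$. Choose a finite Galois extension $k'/k$ over which $\lambda_G$ is defined and $X$ and $Y$ are constant, and put $S'=S\otimes_kk'$. By the second sequence in \eqref{eq-G}, the map $G^*_{\log}(S')\to G^*_{\log}(\bar S)$ is injective. So $\lambda_Y$ and $\lambda_G$ are already compatible over $S'$, and $\lambda$ is a polarisation over $S'$.

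The conjugates of $\lambda$ under $\mathrm{Gal}(k'/k)$ are polarisations too, and their sum descends to $S$. The sum satisfies (a) because a tensor product of ample line bundles is ample, (c) because $P$ is sharp, and (d) by additivity. It then satisfies (b), since $\rk Y=\rk X$.
\end{proof}

\begin{thebibliography}{KKN26}

\bibitem[BL04]{BL}
C.~Birkenhake and H.~Lange, \emph{Complex Abelian Varieties}, second edition, Grundlehren Math. Wiss. 302, Springer, 2004.

\bibitem[IKNU20]{IKNU}
T.~Ito, K.~Kato, C.~Nakayama and S.~Usui, On log motives, \emph{Tunisian J. Math.} 2 (2020), 733--789; arXiv:1712.09815.

\bibitem[KKN08]{KKN2}
T.~Kajiwara, K.~Kato and C.~Nakayama, Logarithmic abelian varieties, \emph{Nagoya Math. J.} 189 (2008), 63--138.

\bibitem[KKN15]{KKN4}
T.~Kajiwara, K.~Kato and C.~Nakayama, Logarithmic abelian varieties, Part IV: Proper models, \emph{Yokohama Math. J.} 61 (2015), 21--78.

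\bibitem[KKN26]{KKN26}
T.~Kajiwara, K.~Kato and C.~Nakayama, Duals of log abelian varieties, arXiv:2607.10078.

\bibitem[Kat21]{K}
K.~Kato, Logarithmic structures of Fontaine--Illusie. II. Logarithmic flat topology, \emph{Tokyo J. Math.} 44 (2021), 125--155.

\bibitem[Mum70]{Mu}
D.~Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem[Wis19]{W}
J.~Wise, The monodromy pairing for logarithmic 1-motifs, arXiv:1912.04253.

\bibitem[Zha17]{Z}
H.~Zhao, Log abelian varieties over a log point, \emph{Doc. Math.} 22 (2017), 505--550; arXiv:1509.05920.

\end{thebibliography}
\end{document}
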